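\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\HW}{\operatorname{HW}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ball}{\mathbf B}

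\begin{document}

\title[The Haydys--Witten equations and complex curves]{The Haydys--Witten equations on $X\times\R^+$ with knot singularities along a complex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Haydys--Witten equations with gauge group $PU(n)$ on $X\times\R^+$, where $X$ is $\C^2$ or a compact K\"ahler surface. The boundary condition is a Nahm pole with a knot singularity along a coloured complex curve, which may be singular. We classify the solutions of the decoupled equations through a Kobayashi--Hitchin correspondence with Higgs bundles carrying a generically cyclic section. In particular every algebraic curve in $\C^2$ is the knot surface of a solution, and for minuscule colours we count these solutions exactly.
\end{abstract}

\maketitle

\section{Introduction}

Witten's proposal \cite{Wi} for a gauge theoretic construction of Khovanov homology rests on a system of equations in five dimensions, found independently by Haydys \cite{Ha}. Let $X$ be an oriented Riemannian four-manifold. The unknowns are a connection $A$ over $X\times\R^+_y$ and an adjoint valued self-dual two-form $B$ on $X$ which depends on $y$. The Haydys--Witten equations are
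\begin{equation}\label{HW}
F_A^+-\tfrac14B\times B-\tfrac12\nabla_yB=0,\qquad F_{y\mu}+\sum_\nu\nabla_\nu B_{\nu\mu}=0,
\end{equation}
where $(B\times B)_{\mu\nu}=\sum_\tau[B_{\mu\tau},B_{\nu\tau}]$. At $y=0$ one requires a Nahm pole, modified by a monopole singularity along a surface $D\subset X$.

The conjectures in this area concern the solutions of this boundary value problem. When $D$ is the product of a line and a knot in $\R^3$, the stationary solutions solve the Kapustin--Witten equations and should generate the Khovanov complex. When $D$ is a cobordism between links, counting solutions should give the map which $D$ induces on Khovanov homology.

Existence theorems have come from reducing to three dimensions, where \eqref{HW} becomes the extended Bogomolny equations. Gaiotto and Witten \cite{GW} predicted a description of their solutions by a Higgs bundle and a line subbundle. He and Mazzeo \cite{HM1,HM2} proved such a correspondence over a compact Riemann surface; see also \cite{Di2}. Over the plane, Taubes \cite{Ta} constructed solutions with one knot point, Dimakis \cite{Di1} treated all nilpotent Higgs fields, and Sun \cite{Su} treated real symmetry breaking. Lifted to five dimensions, all of these solutions have a knot surface made of flat parallel sheets. Bleher \cite{B1} isolated a subsystem of \eqref{HW} with a Hermitian Yang--Mills structure, the \emph{decoupled} equations (see also \cite{Ch}). In \cite{B2} he proposed solving it by the Donaldson--Uhlenbeck--Yau method as a route to Witten's conjecture. We know of no existence theorem for it beyond the three-dimensional ones.

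The aim of this paper is to prove the Kobayashi--Hitchin correspondence in five dimensions. Throughout, $X$ is either flat $\C^2$ or a compact connected K\"ahler surface, $K$ is its canonical bundle, and $n\ge2$. A \emph{coloured curve} $(D,k)$ is a reduced complex curve $D\subset X$, algebraic if $X=\C^2$, with a nonzero vector $k=(k_1,\dots,k_{n-1})\in\N^{n-1}$ attached to each irreducible component. The vector $k$ lists the Dynkin labels of an irreducible representation of $SU(n)$. The curve may have any genus and any singularities.

The correspondence is between the following two sets. We write $\phi_1$ for the component of $B$ along the K\"ahler form.

\begin{definition}\label{def:HW}
Let $\HW(X,D,k)$ be the set of gauge classes of smooth solutions of the decoupled Haydys--Witten equations, on $PU(n)$-bundles over $X\times\R^+$, such that:
\begin{enumerate}
\item[(i)] the generalized Nahm pole condition for $(D,k)$ (Definition \ref{def:bc}) holds at every point of $X$ outside a closed discrete subset of $D$;
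\item[(ii)] $|B|\le C(1+y^{-1})$, and $\sup_X|\phi_1|\to0$ as $y\to\infty$.
\end{enumerate}
\end{definition}

A \emph{triple} $(E,\varphi,s)$ consists of a holomorphic bundle $E$ of rank $n$, a traceless holomorphic Higgs field $\varphi:E\to E\otimes K$, and a holomorphic section $s$ of $E$ with isolated zeros, such that
\[
W:=s\wedge\varphi s\wedge\dots\wedge\varphi^{n-1}s\not\equiv0 .
\]
Let $F_j\subset E$ be the saturated subsheaf generated by $s,\dots,\varphi^{j-1}s$. Each component of $\{W=0\}$ is coloured by the vanishing orders $k_j$ of the induced maps $F_j/F_{j-1}\to(F_{j+1}/F_j)\otimes K$. We write $p=\lambda^n+p_2\lambda^{n-2}+\dots+p_n$ for the characteristic polynomial of $\varphi$.

\begin{definition}
Let $\cT(X,D,k)$ be the set of isomorphism classes of triples with coloured curve $(D,k)$ which satisfy the following condition. If $X$ is compact, $(E,\varphi)$ is slope semistable with respect to $\varphi$-invariant subsheaves. If $X=\C^2$, the coefficients of $p$ are constant.
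\end{definition}

\begin{theorem}\label{main}
There is a natural bijection between $\HW(X,D,k)$ and $\cT(X,D,k)$. Away from a discrete subset of $D$, each solution differs from the model solution at the boundary by $O(\log(1/y))$. If $X$ is compact and $(E,\varphi)$ is polystable, the solution converges as $y\to\infty$ to a solution of the Vafa--Witten equations.
\end{theorem}

The set $\cT$ can often be computed. Write $\Lambda^m$ for the colour with $k_m=1$ and all other entries zero.

\begin{corollary}\label{count}
\begin{enumerate}
\item[(a)] For every coloured algebraic curve in $\C^2$, the set $\HW(\C^2,D,k)$ is nonempty.
\item[(b)] Let the components of $D\subset\C^2$ have colours $\Lambda^{m_1},\dots,\Lambda^{m_c}$, and fix $p$. Then $\HW(\C^2,D,k)$ has exactly $\prod_aN_{m_a}(p)$ elements with characteristic polynomial $p$, where $N_m(p)$ is the number of monic divisors of $p$ of degree $m$. This number is $1$ if $p=\lambda^n$, and $\prod_a\binom n{m_a}$ if $p$ has distinct roots.
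\item[(c)] Let $X$ be compact and $n=2$, and give every component the colour $\Lambda^1$. Then $\HW(X,D,k)$ has an element with nilpotent Higgs field if and only if $\deg D\le\deg K$. This element is unique.
\end{enumerate}
\end{corollary}

Every quasipositive link bounds a piece of an algebraic curve \cite{Ru}, so (a) gives solutions along surfaces bounded by all of these links. When $p$ has distinct roots and every colour is $\Lambda^1$, part (b) gives one solution for each labelling of the components of $D$ by roots of $p$. The same labellings index the terms of the cobordism map in the Lee--Gornik deformation of Khovanov--Rozansky homology \cite{Le,Go,Ra}. This agrees with the expected relation between that deformation and symmetry breaking, though we construct no Floer theory here.

Every solution in Theorem \ref{main} solves the full system \eqref{HW}, but the classification concerns the decoupled equations. For compact $X$ we show in Proposition \ref{decouple}, following an idea of \cite{B1}, that decoupling is equivalent to the vanishing of one boundary term at $y=0$. We do not prove that condition (i) alone forces this term to vanish.

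The method of \cite{HM2,Di1} corrects an approximate solution made of model solutions, using the Fredholm theory of \cite{MW1,MW2}. At a singular point of $D$ neither a model nor a Fredholm theory is available, so we proceed differently. We use only the Nahm pole without knots, written in the frame $s,\varphi s,\dots,\varphi^{n-1}s$, which degenerates along $D$. The distance from it to the true solution is bounded by a multiple of the Poisson extension of $\log|W|$ minus $\log|W|$. The knot singularity is then a consequence of the equation. A second difficulty is that the Jordan--H\"older factors of a semistable bundle on a surface need not be locally free. We handle this with a barrier built from the Green's function of $X$.

The paper is organized as follows. Section 2 formulates the problem and extracts a triple from a solution. Section 3 constructs the approximate solutions, and Section 4 collects the local estimates. Existence is proved in Section 5 and uniqueness in Section 6. Section 7 identifies the singularity along $D$ and completes the proofs.

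\section{Setting up the problem}

\subsection{The Haydys--Witten equations}

Locally on $X$ we lift the $PU(n)$-bundle to a Hermitian bundle of rank $n$ with trivial determinant. Take holomorphic coordinates $z_1=x_1+ix_2$, $z_2=x_3+ix_4$ in which the metric is Euclidean to first order at a given point, and normalize the metric of $K$ so that $dz_1\wedge dz_2=\omega_2+i\omega_3$ has length one there. Write $B=\phi_1\omega+\phi_2\omega_2+\phi_3\omega_3$, where $\omega$ is the K\"ahler form, and set
\[
\cD_1=\nabla_1+i\nabla_2,\quad\cD_2=\nabla_3+i\nabla_4,\quad\cD_y=\nabla_y-i\phi_1,\quad\varphi=(\phi_2-i\phi_3)\,dz_1\wedge dz_2 .
\]
In components, \eqref{HW} consists of the three complex equations
\begin{equation}\label{complex}
[\cD_1,\cD_2]=-(\cD_y\varphi)^*,\qquad[\cD_y,\cD_1]=-(\cD_2\varphi)^*,\qquad[\cD_y,\cD_2]=(\cD_1\varphi)^*
\end{equation}
and the real equation $2i\Lambda F_A-2i\nabla_y\phi_1+[\varphi,\varphi^*]=0$. A solution is \emph{decoupled} if both sides of each equation in \eqref{complex} vanish.

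For a decoupled solution, every slice $X\times\{y\}$ carries a holomorphic Higgs bundle, and parallel transport by $\cD_y$ identifies the slices. We may therefore fix $(E,\varphi)$ and take as the unknown a Hermitian metric $H$ on $E$ depending on $y$. Only the conformal class of $H$ matters, so we normalize all metrics to induce one fixed metric on $\det E$. Then $2i\phi_1=H^{-1}\pa_yH$, and the real equation becomes
\begin{equation}\label{moment}
\cM(H):=(2i\Lambda F_H)^\circ-\pa_y(H^{-1}\pa_yH)+[\varphi,\varphi^{*_H}]=0,
\end{equation}
where $^\circ$ denotes the traceless part. Conversely, each solution of \eqref{moment} gives a decoupled solution.

We write $\Delta=\Delta_X+\pa_y^2$, with the sign for which subharmonic means $\Delta u\ge0$. For $H=\diag(e^{\chi_j})$ in a holomorphic frame, the first two terms of \eqref{moment} are the traceless part of $-\diag(\Delta\chi_j)$. The norm of $\cM(H)$ is always taken with respect to $H$. If $H_2=H_1e^\sigma$, we put $d(H_1,H_2)=|\sigma|$. This is the distance in the symmetric space of normalized metrics on a fibre.

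\subsection{Boundary and asymptotic conditions}

The model solutions live on $\C_z\times\R^+$ and are due to Witten \cite{Wi} for $n=2$ and to Mikhaylov \cite{Mi} in general. Put $\rho=(|z|^2+y^2)^{1/2}$.

\begin{lemma}\label{model}
For $k\in\N^{n-1}$, let $\varphi$ send the $j$th basis vector to $z^{k_j}$ times the next one, and the last one to zero. Then \eqref{moment} has a smooth solution $\diag(e^{\chi_j(|z|,y)})$ with $\sum\chi_j=0$ and the following properties, where $g_j=e^{\chi_j-\chi_{j+1}}$.
\begin{enumerate}
\item[(a)] $g_j$ is homogeneous of degree $2k_j+2$ and comparable to $y^2\rho^{2k_j}$.
\item[(b)] $j(n-j)g_j/(y^2|z|^{2k_j})\to1$ as $y\to0$, locally uniformly in $z\ne0$.
\item[(c)] $y|\nabla\chi|+y^2|\nabla^2\chi|\le C$ and $|\nabla_z\chi|+y|\nabla_z^2\chi|\le C/\rho$.
\end{enumerate}
\end{lemma}

We prove the lemma in Section \ref{sec:model}; it is not used in Sections 3--6. For $k=0$ we have $g_j=y^2/(j(n-j))$, which is the ordinary Nahm pole. With $\chi=\diag(\chi_j)$, the model fields in a unitary frame $e_j$ are
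\begin{equation}\label{modelfields}
A=\tfrac12(\pa-\bar\pa)\chi,\qquad i\phi_1=\tfrac12\pa_y\chi,\qquad\varphi e_j=z^{k_j}g_j^{-1/2}e_{j+1}.
\end{equation}

Let $x_0$ be a smooth point of $D$. On a neighbourhood $U$ choose a holomorphic defining function $z$ of $D$ and a holomorphic frame $\tau$ of $K$. Set $\gamma=|\nabla\operatorname{Re}z|^{-1}$ and $\zeta=\gamma z$, so that $\zeta$ is a unit normal coordinate along $D$. The \emph{model at $x_0$} is the pullback of \eqref{modelfields} by $(\zeta,y)$, with $\varphi$ multiplied by $\tau/|\tau|$ and with $k$ the colour of $D$ at $x_0$. If $x_0\notin D$ we take $k=0$.

\begin{definition}\label{def:bc}
A pair $(A,B)$ satisfies the generalized Nahm pole condition at $x_0$ if, for some such choices and in some unitary gauge over $U\times(0,y_0]$, it differs from the model by $O(y^{-1+\epsilon})$ for some $\epsilon>0$.
\end{definition}

This is the five-dimensional form of the condition in \cite{HM2,Di1}.

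\subsection{The holomorphic line sub-sheaf}

Given a triple, the sections $\varphi^js$ identify $E$ over $X\setminus D$ with
\[
E':=\cO\oplus K^{-1}\oplus\dots\oplus K^{-(n-1)},
\]
and $\varphi$ with the companion matrix of $p$. Let $H_{\NP}$ be the metric over $(X\setminus D)\times\R^+$ for which these summands are orthogonal and
\[
|\varphi^js|^2=j(n-j)\,y^{-2}\,|\varphi^{j-1}s|^2 .
\]

\begin{definition}
A smooth solution $H$ of \eqref{moment} on $X\times\R^+$ is \emph{admissible} if its fields satisfy condition (ii) of Definition \ref{def:HW}, and $d(H,H_{\NP})\to0$ as $y\to0$, locally uniformly on $X\setminus D$.
\end{definition}

\begin{proposition}\label{extract}
Every element of $\HW(X,D,k)$ canonically determines a triple in $\cT(X,D,k')$, for some colouring $k'$ of $D$, and is given by an admissible metric on this triple.
\end{proposition}

\begin{proof}
The line subbundle is the bundle of small sections of \cite{GW}. Work in the gauge of Definition \ref{def:bc}. Parallel sections for $\cD_y$ solve $\pa_yv=(\frac12\pa_y\chi+R)v$ with $R=O(y^{-1+\epsilon})$. Let $v_t$ be the parallel section equal to $e^{\chi_1/2}e_1$ at height $t$. Then $u_t=e^{-\chi_1/2}v_t$ satisfies
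\[
u_t(y)=e_1+\int_t^y\diag\big(e^{(\chi_j-\chi_1)(y)/2-(\chi_j-\chi_1)(y')/2}\big)R(y')u_t(y')\,dy' .
\]
The diagonal factor is bounded, by Lemma \ref{model}(a). Hence $u_t$ converges uniformly over $U$ as $t\to0$, and we obtain a continuous parallel section
\begin{equation}\label{small}
v=e^{\chi_1/2}\big(e_1+O(y^\epsilon)\big).
\end{equation}
In the same way, Gronwall's inequality shows that a parallel section $\xi$ of $\Lambda^2E$ satisfies
\begin{equation}\label{wedge}
|\xi(y_0)|\le Ce^{-(\chi_1+\chi_2)(t)/2}|\xi(t)|,\qquad t<y_0 .
\end{equation}

Apply \eqref{wedge} to $\xi=v_t\wedge\bar\pa_Av_t$, which is parallel because $\cD_y$ commutes with $\bar\pa_A$. The model connection is diagonal, so $|\xi(t)|\le Ce^{\chi_1}t^{-1+\epsilon}$. Thus $|\xi(y_0)|\le Cg_1(t)^{1/2}t^{-1+\epsilon}\le Ct^\epsilon$. The affine coordinates of the line $[v_t]$ in a holomorphic frame therefore converge uniformly, while their $\bar\pa$-derivatives tend uniformly to zero. So $v$ spans a holomorphic line subbundle $L$ over $U$.

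Off $D$, estimate \eqref{wedge} also shows that $L$ consists of all parallel sections which are $O(y^{(n-1)/2})$. Hence $L$ does not depend on any choice. By Levi's extension theorem it extends across the exceptional points as a saturated invertible subsheaf. The bundles $L^{-1}\otimes E$ formed from the local lifts glue canonically. We rename the result $E$ and let $s$ be its tautological section.

Locally uniformly off $D$, \eqref{modelfields} and \eqref{small} give
\[
\varphi^jv=\zeta^{k_1+\dots+k_j}e^{\chi_{j+1}/2}\big(e_{j+1}+O(y^\epsilon)\big).
\]
By Lemma \ref{model}(b) this implies $d(H,H_{\NP})\to0$. The length of $v\wedge\dots\wedge\varphi^{n-1}v$ is independent of $y$, so it equals $|\zeta|^{\sum(n-j)k_j}$. Thus $W$ vanishes exactly on $D$.

If $X=\C^2$, the coefficients of $p$ are bounded by (ii), hence constant. Let $X$ be compact, and let $S\subset E$ be a saturated invariant subsheaf of rank $r$, with associated map $\iota:\det S\to\Lambda^rE$. Give $\det S$ and $\det E$ metrics of constant mean curvature. Since $\iota$ is an eigenvector of the induced Higgs field, $|\varphi^*\iota|\ge|\varphi\iota|$. The Bochner formula and \eqref{moment} then give
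\[
\Delta\log|\iota|^2\ge\frac{4\pi r}{\operatorname{Vol}X}\big(\mu(S)-\mu(E)\big).
\]
The $y$-derivative of $\int_X\log|\iota|^2$ is bounded for $y\ge1$, because $\phi_1$ is. Therefore $\mu(S)\le\mu(E)$.
\end{proof}

Sections 3--6 prove the following theorem.

\begin{theorem}\label{metric}
Every triple in $\cT(X,D,k)$ has exactly one admissible metric.
\end{theorem}

\section{The approximate solution}

Fix a triple in $\cT(X,D,k)$ and a smooth metric $H_0$ on $E$ which is independent of $y$.

\subsection{Near the boundary}

If $X$ is compact, put $H_\flat=H_{\NP}$ and $I=(0,5]$. The subdiagonal part of the companion matrix cancels the $y$-derivatives in \eqref{moment} exactly. The entry $p_j$ has length $O(y^{j-1})$, where $j\ge2$, and the curvature of $K$ is bounded. Hence $\cM(H_\flat)$ is bounded on $(X\setminus D)\times I$.

If $X=\C^2$, put $I=\R^+$. Here we use the compact case of Theorem \ref{metric}, whose proof does not involve this paragraph. On a flat torus, the bundle $E'=\cO^n$ with the companion matrix of $p$ and its first basis vector is a semistable triple with $D=\emptyset$. Its admissible metric is unique, hence translation invariant. It is a solution of Nahm's equations; compare \cite{Kr}. Let $H_\flat$ be this metric, placed on $E|_{\C^2\setminus D}=E'$. Then $\cM(H_\flat)=0$, and estimate \eqref{final} on the torus gives
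\begin{equation}\label{nahm}
d(H_\flat,H_{\NP})\le Cy\quad(y\le3),\qquad d(H_\flat(y),H_\flat(1))\le C\log y\quad(y\ge3).
\end{equation}

In both cases $H_\flat$ is singular along $D\times I$. The next lemma controls the singularity.

\begin{lemma}\label{barrier}
There is a smooth function $G\ge0$ on $(X\setminus D)\times I$ such that:
\begin{enumerate}
\item[(a)] $\Delta G\le-|\cM(H_\flat)|$;
\item[(b)] $G\to0$ as $y\to0$, locally uniformly on $X\setminus D$;
\item[(c)] for every smooth metric $H$, the function $d(H,H_\flat)-G$ tends to $-\infty$ at each point of $D\times I$;
\item[(d)] the average of $G(\cdot,y)$ over a ball $\Ball(x,r)\subset X$ is bounded, uniformly for $x\in X$ and $r\le y\le16r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is compact, let $\ell=\log|W|$, measured with $H_0$. If $X=\C^2$, let $\ell=\log|f|$, where $f$ is a polynomial with the same divisor as $W$. Let $\Pi=e^{-y\sqrt{-\Delta_X}}\ell$ be the Poisson extension of $\ell$, and define
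\[
G=3(\Pi-\ell)+C_0\,y(10-y).
\]
On $\C^2$ we take $C_0=0$. There $\ell$ is harmonic off $D$, and $\Pi\ge\ell$ because $\ell$ is subharmonic and the Poisson kernel is radial. For compact $X$, the function $\Delta_X\ell$ is bounded off $D$ and $\Delta_X\ell\ge-C$ as a distribution. The maximum principle gives $\Pi\ge\ell-Cy$ on $X\times I$, so a large $C_0$ ensures both $G\ge0$ and (a). Property (b) is clear.

In a local holomorphic frame, the matrix with columns $\varphi^js$ is bounded and has determinant $W$. Its singular values are thus bounded above and have product $|W|$. Hence $d(H,H_\flat)\le-2\ell+O(1)$ locally, which proves (c).

For (d), recall that $\ell$ has bounded mean oscillation. Indeed, let $u$ be plurisubharmonic and $S(r)=\sup_{\Ball(x,r)}u$. The mean value inequality bounds the mean oscillation of $u$ on $\Ball(x,r)$ by $C(S(4r)-S(r))$. Since $S$ is convex in $\log r$, this is locally uniformly bounded for small $r$, and it is at most $C\deg f$ for all $r$ when $u=\log|f|$. The Poisson kernel has mass one and is at most $Cy(y+\dist)^{-5}$ for $y\in I$. Summing over dyadic annuli shows that on $\Ball(x,r)$ the function $\Pi(\cdot,y)$ differs from the average of $\ell$ over that ball by a bounded amount. This is (d).
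\end{proof}

By (c), we have $d(H_0,H_\flat)<G$ on a neighbourhood of $D\times I$. Take a cutoff function supported there and equal to one near $D\times I$, and use it to move from $H_\flat$ to $H_0$ along fibrewise geodesics. This gives a smooth metric $\widetilde H$ on all of $X\times I$ with
\begin{equation}\label{tilde}
d(\widetilde H,H_\flat)\le G .
\end{equation}

\subsection{Near infinity}

Let $X$ be compact. We degenerate the metric along a Jordan--H\"older filtration, as is done for semistable bundles in \cite{Do1,Ja}.

\begin{lemma}\label{infinity}
There are a nonempty finite set $Z_\infty\subset X$, a metric $H_\infty$ over $(X\setminus Z_\infty)\times[2,\infty)$, and constants $C_1,\nu$ such that, with $r=\min(1,\dist(\cdot,Z_\infty))$,
\[
d(H_\infty,H_0)\le C_1\big(\log y+\log(2/r)\big),\qquad|\cM(H_\infty)|\le Cy^{-2}\big(1+(y^2r)^{-2\nu}\big).
\]
\end{lemma}

\begin{proof}
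Choose a filtration $0=E_0\subset\dots\subset E_l=E$ by invariant subsheaves whose quotients $Q_i$ are torsion free and stable of slope $\mu(E)$. Let $Z_\infty$ contain the points where some $Q_i$ is not locally free. Each $Q_i^{**}$ is a stable $K$-twisted Higgs bundle. By \cite[Theorem 3.1]{AG} it has a smooth metric $h_i$ for which $2i\Lambda F+[\varphi,\varphi^*]$ is a constant multiple of the identity. The constant depends only on the slope.

Split the filtration over $X\setminus Z_\infty$ orthogonally, using a smooth metric on $E$ which is constant in a holomorphic frame near each point of $Z_\infty$. In this splitting $\bar\pa_E$ and $\varphi$ are block upper triangular. Near $Z_\infty$, the splitting and its inverse are quotients of real analytic functions whose denominators vanish only on $Z_\infty$. By {\L}ojasiewicz's inequality, the off-diagonal blocks and their first derivatives are $O(r^{-\nu})$ for some $\nu$ with respect to $h=\bigoplus h_i$, and $d(h,H_0)\le C\log(2/r)$.

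Put $a=4\nu+2$ and let $H_\infty$ be the normalization of $\bigoplus_iy^{2ai}h_i$. The off-diagonal blocks now have length $O(y^{-a}r^{-\nu})$, and the $y$-derivatives contribute $O(y^{-2})$ to \eqref{moment}. So $\cM(H_\infty)=O(y^{-2}+y^{-a}r^{-2\nu})$.
\end{proof}

\section{Local analysis}

\subsection{The distance between two metrics}

\begin{lemma}\label{distance}
Let $H_2=H_1e^\sigma$ and $d=d(H_1,H_2)$. Then
\begin{equation}\label{basic}
\tfrac12\Delta d^2\ge|\nabla d|^2-\tr\big(\sigma(\cM(H_2)-\cM(H_1))\big).
\end{equation}
In particular $\Delta d\ge-|\cM(H_1)|-|\cM(H_2)|$ as distributions. If $\cM(H)=0$, then $|\phi_1|$ is subharmonic, and $\delta(x,y_1,y_2):=d(H(x,y_1),H(x,y_2))$ satisfies
\begin{equation}\label{twoheights}
\tfrac12(\Delta_X+\pa_{y_1}^2+\pa_{y_2}^2)\delta^2\ge4|\phi_1(x,y_1)|^2+4|\phi_1(x,y_2)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first part is standard; see \cite[Section 3]{Si1} and \cite{HM2}. Let $\cM_X$ denote $\cM$ without its $y$-derivative term, and differentiate $\tr(\sigma\cM_X(H_1e^{t\sigma}))$ in $t$. The curvature term gives $-\frac12\Delta_X|\sigma|^2+|\nabla_X\sigma|^2$ and the Higgs term gives $|[\varphi,\sigma]|^2$, both computed with $H_1e^{t\sigma}$. Kato's inequality yields
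\begin{equation}\label{slice}
\tfrac12\Delta_Xd^2\ge|\nabla_Xd|^2-\tr\big(\sigma(\cM_X(H_2)-\cM_X(H_1))\big).
\end{equation}
Next, $\pa_y(H^{-1}\pa_yH)$ is the acceleration of the curve $H(x,\cdot)$ in a symmetric space of nonpositive curvature. The distance there is jointly convex. Adding the resulting inequality for $\frac12\pa_y^2d^2$ to \eqref{slice} gives \eqref{basic}.

If $H$ is a solution, so are its translates in $y$. Thus $2|\phi_1|=\lim_{t\downarrow0}t^{-1}d(H(y+t),H(y))$ is subharmonic. Finally, the Hessian of half the squared distance to a fixed point dominates the metric. Apply this in $y_1$ and in $y_2$, and add \eqref{slice} for the pair $H(y_1),H(y_2)$. The acceleration terms cancel the terms $\cM_X$ by \eqref{moment}, leaving \eqref{twoheights}.
\end{proof}

\subsection{Interior estimates}

\begin{lemma}\label{interior}
On a ball of radius $r\le1$ in $X\times\R^+$, suppose that $H_1^{\pm1}$, $r\nabla H_1$, $r^2\nabla^2H_1$ and $r\varphi$ are bounded by $b$ in a holomorphic frame independent of $y$. Suppose that $H=H_1e^\sigma$ satisfies $|\sigma|+r^2|\cM(H)|\le b$. Then on the concentric ball of radius $r/2$,
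\[
r|\nabla\sigma|\le C(b)\big(\sup|\sigma|+r^2\sup|\cM(H)-\cM(H_1)|\big).
\]
A locally uniformly bounded family of solutions of \eqref{moment} is precompact in $C^\infty_{\mathrm{loc}}$.
\end{lemma}

\begin{proof}
Rescale to $r=1$, and regard $y$ as the real part of a third complex coordinate. Then $H$ is a metric over a K\"ahler threefold for which $H^{\pm1}$ and the mean curvature are bounded. By \cite[Proposition 1]{BS}, such a metric satisfies interior $C^{1,\alpha}$ bounds. Given these, $h=e^\sigma-1$ satisfies $|\Delta h|\le C(|\nabla h|+|h|+|\cM(H)-\cM(H_1)|)$, and the linear $L^p$ estimate gives the inequality. Schauder estimates give the last claim.
\end{proof}

\begin{lemma}\label{higgs}
Let $H$ solve \eqref{moment} on $X\times\R^+$. Then $|\varphi|\le C(1+y^{-1})$. If $\delta\le a$ on $X\times[Y/2,2Y]^2$, then $|\phi_1(\cdot,Y)|\le Ca/Y$ for $Y\le1$, and $|\phi_1(\cdot,Y)|\le Ca/\sqrt Y$ for $Y\ge1$.
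\end{lemma}

\begin{proof}
The first bound is Simpson's main estimate \cite{Si2}. The eigenvalues of $\varphi$ are bounded, so the Bochner formula gives
\[
\Delta|\varphi|^2\ge|[\varphi,\varphi^*]|^2-C|\varphi|^2\ge c|\varphi|^4-C .
\]
The Keller--Osserman estimate on balls of radius $\min(1,y)/2$ now applies.

The second bound is an analogue of an estimate of Brezis \cite{Br} for second order evolution equations. Integrate \eqref{twoheights} against a cutoff function adapted to $\Ball(x,Y)\times[Y/2,2Y]^2$. This bounds the average of $|\phi_1|^2$ over $\Ball(x,Y/2)\times[3Y/4,3Y/2]$ by $Ca^2/Y^2$. Now apply the mean value inequality to $|\phi_1|^2$. We use a ball of radius $Y/4$ if $Y\le1$ or $X=\C^2$, and a ball of radius $1/4$ otherwise, which loses a factor $Y$.
\end{proof}

\subsection{A maximum principle at the boundary}

The next lemma allows us to impose no condition along $D$ other than a growth bound.

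\begin{lemma}\label{boundary}
Let $U\subset X$ be open, and let $u\ge0$ be continuous on $U\times(0,1/2)$. Suppose that $\Delta u\ge-C_0/y$, that $u\le C\log(1/y)$, and that $u\to0$ as $y\to0$ locally uniformly on $U\setminus D$. Then $u\le C_0\,y\log(1/y)+C'y$ near each point of $U\times\{0\}$.
\end{lemma}

\begin{proof}
Extend $v=(u-C_0y\log(1/y))_+$ by zero to $y\le0$. It is subharmonic away from $D\times\{0\}$. The $\eta$-neighbourhood of $D$ in $X$ has volume $O(\eta^2)$ locally. So the integral of $v$ over the $\eta$-neighbourhood of $D\times\{0\}$ is $O(\eta^3\log(1/\eta))$, which is $o(\eta^2)$. Cutting off test functions at scale $\eta$ shows that $\Delta v\ge0$ as a distribution everywhere. In particular $v$ is locally bounded.

On a small half ball, compare $v$ with the harmonic function equal to $0$ on the flat face and to $\sup v$ on the round face. The exceptional set is dealt with by adding $\varepsilon(C-\log|f|)$, where $f$ is a local equation for $D$, and letting $\varepsilon\to0$. This gives $v\le C'y$ near the centre.
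\end{proof}

\section{The continuity method}

\subsection{The Dirichlet problem}

For $\varphi=0$ the following result is due to Donaldson \cite{Do2}. We use the continuity path of \cite{UY}, as in \cite{HM2,Di1}.

\begin{proposition}\label{dirichlet}
Let $\Omega\subset X\times\R^+$ be a compact domain with smooth boundary, and $H_1$ a smooth metric over $\Omega$. Then \eqref{moment} has a smooth solution on $\Omega$ with $H=H_1$ on $\pa\Omega$.
\end{proposition}

\begin{proof}
Put $H_2=H_1e^{\cM(H_1)}$ and consider
\[
\cM(H)+t\log(H_2^{-1}H)=0,\qquad H|_{\pa\Omega}=H_1,\qquad t\in[0,1].
\]
At $t=1$ the metric $H_1$ is a solution. At any solution, the linearization is a Dirichlet problem of index zero. Pair it with the variation $\eta$ and integrate. The term $\cM$ contributes at least $\int|\nabla\eta|^2$. The other term contributes $t$ times the Hessian of $\frac12d(H_2,\cdot)^2$, which is nonnegative. So the linearization is invertible, and the set of good $t$ is open.

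By \eqref{basic}, $\Delta d(H,H_2)\ge-|\cM(H_2)|$. Thus $H$, and then $\cM(H)$, is bounded uniformly in $t$. It follows that $\Delta d(H,H_1)\ge-C$, so $d(H,H_1)\le C\dist(\cdot,\pa\Omega)$. Lemma \ref{interior}, on balls of radius comparable to $\dist(\cdot,\pa\Omega)$, bounds $\nabla H$ on all of $\Omega$. Linear boundary estimates then bound all derivatives, so the set of good $t$ is closed.
\end{proof}

If $X=\C^2$, let $H_j$ solve the Dirichlet problem with boundary values $\widetilde H$ on an exhaustion $\Omega_j$ of $X\times\R^+$. If $X$ is compact and $j\ge6$, let $H_j$ solve it on $\Omega_j=X\times[1/j,j]$, with boundary values $\widetilde H$ at $y=1/j$ and $H_0$ at $y=j$.

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
If $X=\C^2$, then $d(H_j,H_\flat)\le G$. If $X$ is compact, then with $C$ independent of $j$,
\[
d(H_j,H_\flat)\le G+Cy\quad(y\le3),\qquad d(H_j,H_0)\le C\log y\quad(3\le y\le j-1).
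\]
\end{proposition}

\begin{proof}
Put $u_j=(d(H_j,H_\flat)-G)_+$ on $\Omega_j\cap(X\times I)$. It vanishes near $D\times I$ by Lemma \ref{barrier}(c). Elsewhere it is subharmonic, by Lemmas \ref{barrier}(a) and \ref{distance}. If $X=\C^2$, it vanishes on $\pa\Omega_j$ by \eqref{tilde}, so $u_j=0$.

Let $X$ be compact, and put $w_0=d(H_j,H_0)$ and $m(y)=\int_Xw_0(\cdot,y)$. The function $\int_Xu_j$ is convex in $y$ and vanishes at $y=1/j$. On $[2,4]$ it differs from $m$ by at most $\int_X(G+d(H_\flat,H_0))\le C$. Hence
\begin{equation}\label{half}
m(2)\le\tfrac12m(4)+C .
\end{equation}

We claim that
\begin{equation}\label{loggrowth}
m(y)\le m(2)+C\log y,\qquad2\le y\le j .
\end{equation}
Let $\Gamma$ be a large constant plus the sum of the Green's functions of $X$ with poles in $Z_\infty$. Then $\Gamma$ is integrable and comparable to $r^{-2}$, and $\Delta_X\Gamma$ is bounded off $Z_\infty$. Put $w_\infty=d(H_j,H_\infty)$ and $b=3C_1+3$, and define
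\[
V_1=w_\infty-y^{-2}\Gamma,\qquad V_2=w_0-b\log y,\qquad V=\max(V_1,V_2).
\]
By Lemma \ref{infinity}, $|w_\infty-w_0|\le C_1(\log y+\log(2/r))$. In particular $V=V_2$ near $Z_\infty$, so $V$ is continuous on $X\times[2,j]$. We consider two open sets which cover this domain.

Where $V_1>V_2-1$, we have $r^{-2}\le Cy^2(\log y+\log(2/r))$, and therefore $y^2r\ge c$. On this set Lemma \ref{infinity} gives $|\cM(H_\infty)|\le Cy^{-2}$, so $\Delta V_1\ge-Cy^{-2}\Gamma$.

Where $V_2>V_1-1$, we have $y^{-2}\Gamma\ge c$. This is clear if $r<1/y$. If $r\ge1/y$, then
\[
y^{-2}\Gamma\ge b\log y-3C_1\log y-1\ge1 .
\]
On this set, therefore, $\Delta V_2\ge-C\ge-C'y^{-2}\Gamma$.

It follows that $\Delta V\ge-Cy^{-2}\Gamma$ everywhere. Hence $\int_XV-C\log y$ is convex for large $C$. We also have $|\int_XV-m|\le C\log y$ and $m(j)=0$. After increasing $C$, the convex function is at most $m(2)$ at $y=2$ and at most $0$ at $y=j$. This proves \eqref{loggrowth}.

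Together, \eqref{half} and \eqref{loggrowth} give $m(2)\le C$, and then $m(y)\le C\log y$. Since $\Delta w_0\ge-C$, the mean value inequality gives the second estimate of the proposition. That estimate and Lemma \ref{barrier}(c) bound $u_j$ at $y=3$. The maximum principle then gives $u_j\le Cy$ for $y\le3$.
\end{proof}

\subsection{Existence}

Proposition \ref{apriori} bounds $d(H_j,H_0)$ in $L^1_{\mathrm{loc}}$. By the mean value inequality it is bounded uniformly on compact subsets of $X\times\R^+$, including those which meet $D\times\R^+$. By Lemma \ref{interior}, a subsequence converges to a smooth solution $H$ of \eqref{moment}. It satisfies
\begin{equation}\label{final}
\begin{aligned}
&d(H,H_\flat)\le G&&\text{if }X=\C^2,\\
&d(H,H_\flat)\le G+Cy\ \ (y\le3),\quad d(H,H_0)\le C\log y\ \ (y\ge3)&&\text{if $X$ is compact.}
\end{aligned}
\end{equation}
By Lemma \ref{barrier}(b) and \eqref{nahm}, $d(H,H_{\NP})\to0$ locally uniformly off $D$.

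It remains to check condition (ii). Let $0\le t\le3Y/2$, and apply the mean value inequality to the subharmonic function $d(H(x,y),H(x,y+t))$ on balls of radius $Y/4$ centred at heights in $[Y/2,2Y]$. For small $Y$, the metric $H_\flat$ moves a bounded distance as $y$ ranges over $[Y/4,4Y]$. So \eqref{final} and Lemma \ref{barrier}(d) give $\delta\le C$ on $X\times[Y/2,2Y]^2$. For the remaining $Y$ we get $\delta\le C\log(2+Y)$, by the same argument and \eqref{nahm} if $X=\C^2$, and directly from \eqref{final} if $X$ is compact. Lemma \ref{higgs} now gives (ii). Hence $H$ is admissible.

\section{Uniqueness}

\begin{theorem}\label{unique}
Any two admissible metrics on a triple are equal.
\end{theorem}

\begin{proof}
The distance $u$ between them is subharmonic. By (ii), for every $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{slope}
|\pa_yu|\le C_\varepsilon/y+\varepsilon .
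\end{equation}
So Lemma \ref{boundary} applies with $C_0=0$, and $u$ extends continuously by zero to all of $X\times\{0\}$. If $X$ is compact, then $\sup_Xu=o(y)$ at infinity, and the maximum principle gives $u=0$.

Let $X=\C^2$. We have assumed no uniformity in $x$ at the boundary, so we must first bound the growth of $u$. Let $S(R)$ be its supremum over the half ball of radius $R$ about the origin. Comparison with a harmonic function gives
\begin{equation}\label{lip}
u(x,y)\le C_2\,\frac y\eta\,\sup\{u(P):|P-(x,0)|\le\eta\},\qquad y\le\eta,
\end{equation}
with a universal constant $C_2\ge1$.

Put $R_i=(2-2^{-i})R$, and let $(x,y)$ lie in the half ball of radius $R_i$. By \eqref{lip}, we have $u(x,y')\le\frac12S(R_{i+1})$ at $y'=\min(y,(R_{i+1}-R_i)/2C_2)$. Integrating \eqref{slope} from $y'$ to $y$ gives
\[
S(R_i)\le\tfrac12S(R_{i+1})+C'_\varepsilon(i+1)+2\varepsilon R .
\]
Since $S(2R)$ is finite, iteration gives $S(R)\le C''_\varepsilon+4\varepsilon R$ for every $R$. Letting $\eta\to\infty$ in \eqref{lip}, we find $u\le4C_2\varepsilon y$. As $\varepsilon$ is arbitrary, $u=0$.
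\end{proof}

This completes the proof of Theorem \ref{metric}.

\section{The correspondence}

\subsection{The model solutions}\label{sec:model}

\begin{proof}[Proof of Lemma \ref{model}]
Apply Theorem \ref{metric} on $\C^2_{z,w}$ to $\cO^n$, with the Higgs field of the lemma and with $s$ the first basis vector. Consider translations in $w$, rotations in $z$, the substitution $\varphi\mapsto e^{i\theta}\varphi$, and dilations of $\C^2\times\R^+$ with $\varphi$ scaled as an inverse length. Each preserves \eqref{moment} and admissibility, and changes the triple by a constant diagonal isomorphism. By uniqueness the admissible metric is diagonal and depends only on $|z|$ and $y$, and $g_j$ is homogeneous of degree $2k_j+2$. This proves (a) and (c) in the region $|z|\le2y$.

Here $H_\flat=H_{\NP}=\diag(e^{\chi_j^{\NP}})$, whose ratios are $g_j^{\NP}=y^2|z|^{2k_j}/(j(n-j))$. The Poisson extension of $\log|z|$ is $\log(\rho+y)$, so $G$ is a multiple of $\log((\rho+y)/|z|)$. Thus \eqref{final} gives $|\chi-\chi^{\NP}|\le Cy/|z|$. Both $\chi$ and $\chi^{\NP}$ solve the same semilinear system. Schauder estimates on balls of radius $y/2$ give $y^i|\nabla^i(\chi-\chi^{\NP})|\le Cy/|z|$ for $i\le2$ and $|z|\ge2y$. The remaining claims follow.
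\end{proof}

By Theorem \ref{unique}, these are the solutions of \cite{Wi,Mi}.

\subsection{The singularity along the curve}

Let $Z$ be the set of points where $D$ is singular or some $F_j$ fails to be a subbundle. It is a closed discrete subset of $D$.

\begin{proposition}\label{regular}
Near each point of $X\setminus Z$, the fields of an admissible metric $H$ differ from the model by $O(\log(1/y))$ in a suitable unitary gauge.
\end{proposition}

\begin{proof}
Choose $z$, $\tau$ and $\zeta=\gamma z$ as in Section 2.2. There is a holomorphic frame $\mathbf e_j$ adapted to the flag $F_j$, with $\mathbf e_1=s$ and
\[
\varphi\,\mathbf e_j=\Big(z^{k_j}\mathbf e_{j+1}+\sum_{i\le j}\varphi_{ij}\mathbf e_i\Big)\tau .
\]
In this frame define $H_1=\diag(e^{\chi_j(\zeta,y)+c_j})$. The $c_j$ are the smooth functions on $U$ determined by $e^{c_{j+1}-c_j}|\tau|^2=\gamma^{2k_j}$ and the normalization of the determinant.

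In the associated unitary frame, the subdiagonal entries of $\varphi$ are exactly those of the model, and they are $O(1/y)$. The other entries are $O(1)$, because the $g_j$ are bounded. The field $\phi_1$ is that of the model. Since $\bar\pa\zeta=O(|z|)$, Lemma \ref{model}(c) shows that the connection differs from the model by $O(1)$.

The gradients of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthonormal up to $O(|z|)$. Hence
\[
\Delta\big(\chi(\zeta,y)\big)-(\Delta_{\C\times\R^+}\chi)(\zeta,y)=O\big(|z||\nabla_z^2\chi|+|\nabla_z\chi|\big)=O(1/y),
\]
and therefore $\cM(H_1)=O(1/y)$.

Off $D$, the vector $\varphi^js$ is $z^{k_1+\dots+k_j}\mathbf e_{j+1}\tau^j$ plus earlier frame vectors. For $H_1$ these are shorter by a factor $O(y)$. By Lemma \ref{model}(b), $d(H_1,H_{\NP})\to0$ locally uniformly off $D$.

Write $H=H_1e^\sigma$. We have shown that $\Delta|\sigma|\ge-C/y$ and that $|\sigma|\to0$ off $D$. Moreover $|\sigma|\le C\log(1/y)$, since $\phi_1=O(1/y)$ for both metrics. Lemma \ref{boundary} gives $|\sigma|\le Cy\log(1/y)$.

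On a ball of radius $y/2$ centred at height $y$, rescale the frame by a constant diagonal matrix so that $H_1$ is the identity at the centre. By Lemma \ref{model}(c), Lemma \ref{interior} applies with a uniform constant. It gives $|\nabla\sigma|\le C\log(1/y)$. The fields of $H$ are obtained from those of $H_1$ by the complex gauge transformation $e^{\sigma/2}$. They therefore differ by $O(|\nabla\sigma|+|\sigma|/y)=O(\log(1/y))$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{metric} and Proposition \ref{regular}, a triple in $\cT(X,D,k)$ gives an element of $\HW(X,D,k)$ with the stated error. The small sections of this solution are the multiples of $s$, so Proposition \ref{extract} recovers the triple.

Conversely, an element of $\HW(X,D,k)$ comes from the admissible metric of a triple in $\cT(X,D,k')$, by Proposition \ref{extract} and Theorem \ref{unique}. It then satisfies the boundary condition for $k'$ as well as for $k$. Over a generic point of $D$, Lemma \ref{model}(a) shows that the gaps between consecutive eigenvalues of $iy\phi_1$ tend to $k_j+1$. Hence $k'=k$, and the two constructions are mutually inverse.

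Finally, let $X$ be compact and $(E,\varphi)$ polystable. By \cite[Theorem 3.1]{AG} there is a solution $h$ of \eqref{moment} independent of $y$, that is, a solution of the Vafa--Witten equations. For any such $h$, the function $d(H,h)$ is subharmonic and $O(\log y)$ at infinity. So $\sup_Xd(H(y),h)$ is nonincreasing. By Lemma \ref{interior}, some sequence of translates of $H$ converges. The limit $h'$ is independent of $y$, because $\phi_1\to0$. The same monotonicity for $h'$ shows that $H(y)\to h'$, and the convergence is smooth by Lemma \ref{interior}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For (a), let $f_j$ be a polynomial which vanishes to order $k_j$ on each component of $D$ and nowhere else. Take $E=\cO^n$, $\varphi\,\mathbf e_j=f_j\mathbf e_{j+1}$ and $s=\mathbf e_1$.

For (b) and (c) we classify the triples with given $p$ and colours $\Lambda^{m_a}$. Consider a generic point of a component $\{z=0\}$ of colour $\Lambda^m$. Along $D$ the vectors $s,\dots,\varphi^{m-1}s$ are independent, and $\varphi^ms$ depends on them. So $q(\varphi)s=0$ on $D$ for a unique monic polynomial $q$ of degree $m$, and $q$ divides $p$. Its coefficients are meromorphic on the normalization of the component. They are holomorphic there, since the roots of $q$ are roots of $p$. Extend the coefficients locally off $D$ and put $e=q(\varphi)s/z$. The sections
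\begin{equation}\label{frame}
s,\ \varphi s,\ \dots,\ \varphi^{m-1}s,\ e,\ \varphi e,\ \dots,\ \varphi^{n-m-1}e
\end{equation}
form a frame of $E$, because their wedge product is $W/z^{n-m}$. Thus the polynomials $q$ determine the subsheaf $E\subset E'(D)$ outside a discrete set, and hence everywhere by Hartogs' theorem.

Conversely, choose such a divisor $q$ of $p$ on the normalization of each component, and let $\pi:\widetilde D\to D$ be the normalization. The multiples of $q$ form a $\varphi$-invariant subbundle $Q\subset\pi^*E'(D)$. Let $E$ be the kernel of $E'(D)\to\pi_*(\pi^*E'(D)/Q)$. The target has no sections supported at points, so $E$ is reflexive, and hence locally free. It is $\varphi$-invariant and has the frame \eqref{frame} at generic points of $D$. It therefore defines a triple with the required colours and polynomials $q$.

On $\C^2$ the roots of $p$ are constant, so $q$ is constant on each component. This proves (b). In case (c) we must have $q=\lambda$, so $E=\cO\oplus K^{-1}(D)$. The only saturated invariant subsheaf of rank one is $\ker\varphi=K^{-1}(D)$. Semistability is thus the inequality $\deg D\le\deg K$.
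\end{proof}

\begin{remark}
A triple pulled back from $\C$ gives, by uniqueness, a solution invariant under translations in the other coordinate. For $n=2$ and $p=\lambda^2$ this recovers the existence of the solutions in \cite{Di1}.
\end{remark}

\subsection{The full equations}

We end with the criterion for decoupling mentioned in the introduction. It is a one-dimensional form of the Weitzenb\"ock formula of \cite{B1}, in which the end $y=\infty$ needs no hypothesis beyond boundedness.

\begin{proposition}\label{decouple}
Let $X$ be compact, and let $(A,B)$ solve \eqref{HW} with $|B|\le C(1+y^{-1})$. Put
\[
\Theta(y)=\operatorname{Re}\int_{X\times\{y\}}\tr\big(\varphi\,[\cD_1,\cD_2]\big),
\]
which is a constant multiple of $\operatorname{Re}\int\tr(\varphi\wedge F_A^{0,2})$. Then $(A,B)$ is decoupled if and only if $\liminf_{y\to0}\Theta(y)\le0$.
\end{proposition}

\begin{proof}
A decoupled solution has $\Theta=0$. In general, the Jacobi identity, integration by parts on $X$, and \eqref{complex} give
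\[
\Theta'=-\|[\cD_1,\cD_2]\|_{L^2(X)}^2-\|\cD_1\varphi\|_{L^2(X)}^2-\|\cD_2\varphi\|_{L^2(X)}^2 .
\]
Since $\varphi$ is bounded for $y\ge1$, we have $\Theta'\le-c\,\Theta^2$ there. If $\Theta$ were negative somewhere, it would reach $-\infty$ at a finite height. So $\Theta$ is nonnegative and nonincreasing. The hypothesis then forces $\Theta\equiv0$, and all terms in \eqref{complex} vanish.
\end{proof}

\begin{remark}
Suppose that on a sequence of slices $y\to0$ we can write $(A,\varphi)=(A'+a,\varphi'+b)$, where $F_{A'}^{0,2}=0$ and $\bar\pa_{A'}\varphi'=0$. Integrating by parts gives
\[
|\Theta|\le C\big(\|b\|_{L^2}\|\nabla_{A'}a\|_{L^2}+y^{-1}\|a\|_{L^2}^2\big).
\]
So a solution of \eqref{HW} satisfying (i) and (ii) of Definition \ref{def:HW}, for which the right side tends to zero, is one of the solutions of Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{MW2}

\bibitem[AG]{AG} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. 238 (2003).

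\bibitem[BS]{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994.

\bibitem[B1]{B1} M. Bleher, \emph{The decoupled Haydys--Witten equations and a Weitzenb\"ock formula}, arXiv:2307.15056.

\bibitem[B2]{B2} M. Bleher, \emph{Adiabatic solutions of the Haydys--Witten equations and symplectic Khovanov homology}, arXiv:2501.01365.

\bibitem[Br]{Br} H. Brezis, \emph{\'Equations d'\'evolution du second ordre associ\'ees \`a des op\'erateurs monotones}, Israel J. Math. 12 (1972).

\bibitem[Ch]{Ch} S. Cherkis, \emph{Octonions, monopoles, and knots}, arXiv:1403.6836.

\bibitem[Di1]{Di1} P. Dimakis, \emph{The extended Bogomolny equations on $\R^2\times\R^+$ with nilpotent Higgs field}, arXiv:2209.11101.

\bibitem[Di2]{Di2} P. Dimakis, \emph{The moduli space of solutions to the extended Bogomolny equations on $\Sigma\times\R_+$}, arXiv:2401.10999.

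\bibitem[Do1]{Do1} S. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).

\bibitem[Do2]{Do2} S. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992).

\bibitem[GW]{GW} D. Gaiotto and E. Witten, \emph{Knot invariants from four-dimensional gauge theory}, Adv. Theor. Math. Phys. 16 (2012).

\bibitem[Go]{Go} B. Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem[Ha]{Ha} A. Haydys, \emph{Fukaya--Seidel category and gauge theory}, J. Symplectic Geom. 13 (2015).

\bibitem[HM1]{HM1} S. He and R. Mazzeo, \emph{The extended Bogomolny equations and generalized Nahm pole boundary condition}, Geom. Topol. 23 (2019).

\bibitem[HM2]{HM2} S. He and R. Mazzeo, \emph{The extended Bogomolny equations with generalized Nahm pole boundary conditions, II}, Duke Math. J. 169 (2020).

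\bibitem[Ja]{Ja} A. Jacob, \emph{Existence of approximate Hermitian--Einstein structures on semi-stable bundles}, Asian J. Math. 18 (2014).

\bibitem[Kr]{Kr} P. Kronheimer, \emph{A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group}, J. London Math. Soc. 42 (1990).

\bibitem[Le]{Le} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem[MW1]{MW1} R. Mazzeo and E. Witten, \emph{The Nahm pole boundary condition}, arXiv:1311.3167.

\bibitem[MW2]{MW2} R. Mazzeo and E. Witten, \emph{The KW equations and the Nahm pole boundary condition with knots}, Comm. Anal. Geom. 28 (2020).

\bibitem[Mi]{Mi} V. Mikhaylov, \emph{On the solutions of generalized Bogomolny equations}, J. High Energy Phys. (2012).

\bibitem[Ra]{Ra} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).

\bibitem[Ru]{Ru} L. Rudolph, \emph{Algebraic functions and closed braids}, Topology 22 (1983).

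\bibitem[Si1]{Si1} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

\bibitem[Si2]{Si2} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Su]{Su} W. Sun, \emph{The extended Bogomolny equations on $\R^2\times\R^+$ with real symmetry breaking}, arXiv:2306.09577.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{The existence of instanton solutions to the $\R$-invariant Kapustin--Witten equations on $(0,\infty)\times\R^2\times\R$}, arXiv:2102.04290.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).

\bibitem[Wi]{Wi} E. Witten, \emph{Fivebranes and knots}, Quantum Topol. 3 (2012).

\end{thebibliography}

\end{document}
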